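\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\vA}{\mathcal A}
\newcommand{\vC}{\mathcal C}
\newcommand{\vD}{\mathcal D}
\newcommand{\vE}{\mathcal E}
\newcommand{\vG}{\mathcal G}
\newcommand{\vH}{\mathcal H}
\newcommand{\vO}{\mathcal O}
\newcommand{\vU}{\mathcal U}
\newcommand{\vV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

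\begin{document}

\title[Finite multiplicity at threshold]{Finite multiplicity at threshold and sub-exponential time-decay for non-selfadjoint Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~P.~Wang obtained large time expansions of $e^{-tH}$ and $e^{-itH}$ for $H=-\Delta+V_0+W$, where $V_0$ is a slowly decaying potential of typical size $\w{x}^{-2\mu}$ and $W$ is complex and compactly supported. When zero is an eigenvalue, he assumes that a certain determinant vanishes to finite order. We remove this hypothesis for all his model potentials if $\mu\le1/3$, for real ones if $\mu\le1/2$, and for $V_0=c\w{x}^{-2\mu}$ and its analytic perturbations if $0<\mu<1$. The first two ranges are optimal in every dimension $n\ge3$. Beyond them we construct operators whose zero eigenvalue has infinite algebraic multiplicity and for which the expansion of $e^{-tH}$ is false.
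\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the behaviour of $e^{-tH}$ and $e^{-itH}$ as $t\to+\infty$ for
\[
H=H_0+W(x),\qquad H_0=-\Delta+V_0(x)\quad\text{on }L^2(\bR^n).
\]
The function $W$ is bounded, complex-valued and compactly supported. The model operator $H_0$ is coercive with weight $\w{x}^{-2\mu}$, where $0<\mu<1$.

For selfadjoint operators with positive slowly decaying potentials, the low-energy analysis goes back to Yafaev \cite{y} and Nakamura \cite{n}. Two-sided heat kernel bounds were proved by X.~Chen and J.~Wang \cite{cw}. The work closest to ours is that of X.~P.~Wang \cite{w}, who allows complex potentials. For analytic $V_0$ his main result is the expansion
\be\label{intro}
\Big\|\chi\Big(e^{-itH}-\!\!\sum_{\la\in\sigma_d(H)\cap\overline{\bC}_+}\!\!e^{-itH}\Pi_\la-\Pi_0(t)-\!\!\sum_{\nu\in r_+(H)}\!\!e^{-it\nu}P_\nu(t)\Big)\chi\Big\|\le C_\chi e^{-ct^{\frac{1-\mu}{1+\mu}}},
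\ee
where $\chi\in C_0^\infty$, $r_+(H)$ is the set of outgoing positive resonances, and $\Pi_0$, $P_\nu$ are polynomials in $t$. He proves a similar expansion for $e^{-tH}$.

If zero is an eigenvalue, these results \cite[Theorem 2.4]{w} are conditional. A Grushin reduction gives a determinant $\omega(z)$ whose small zeros are the eigenvalues of $H$, and it is assumed that
\be\label{F}
\omega(z)=\omega_kz^k+O(|z|^{k+1})\quad\text{for some $k$ and some }\omega_k\ne0 .
\ee
A condition of this type was already used by J.~Schwartz \cite{sch}. Since $\omega$ is only a Gevrey function at $0$, it could vanish there to infinite order. Wang leaves the validity of (\ref{F}) open, even for analytic potentials. He verifies it when the kernel of $H$ is spanned by a function $\varphi$ with $\int\varphi^2\ne0$. Aafarani \cite{a} uses the corresponding non-degeneracy condition for higher multiplicities and quickly decaying potentials. The expansions of \cite{w} are extended in \cite{aw}, whose full text we have not been able to consult. We know of no earlier result which removes (\ref{F}) for general complex $W$, or which shows that it can fail.

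We prove that (\ref{F}) means that zero has finite algebraic multiplicity, and that it is necessary for the expansions. Our main result is that it holds for \emph{every} $W$, in every dimension, in the following cases.
\begin{center}\smallskip
\begin{tabular}{l|l|l}
model potential&range&optimality\\ \hline
arbitrary&$\mu\le1/3$&optimal for $n\ge3$\\
dissipative&$\mu\le3/7$&not decided\\
real&$\mu\le1/2$&optimal for $n\ge3$\\
$c\w{x}^{-2\mu}$, or the class $\vC$ below&$0<\mu<1$&whole range
\end{tabular}\smallskip
\end{center}
For real $V_0$ the borderline is therefore the Coulomb decay, and it is included. In dimension one we also give an explicit analytic potential for which both expansions fail.

The positive results rest on quasi-analyticity. A function with a Gevrey expansion in a wide enough sector cannot be flat, by the theorem of Watson and Nevanlinna (see \cite{so}). To reach all $\mu<1$ we continue $\omega$ over several sheets, using analytic distortion \cite{hun} with large angles as in \cite{sz}. The use of quasi-analyticity in non-selfadjoint spectral theory is due to Pavlov \cite{p}, who found in this way the sharp decay condition for the finiteness of the discrete spectrum on the half-line.

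For optimality we place infinitely many weakly coupled wells in a radial background. Each well gives $\omega$ a pole. A fixed point argument adjusts all the residues so that $\omega$ becomes flat. The model for this cancellation is the partial fraction expansion of the reciprocal of an entire function of small order, familiar from indeterminate moment problems \cite{bs}.

The results are stated in Section 2. Section 3 contains the estimates for the model operator. Finite multiplicity is proved in Section 4 and the large time expansions in Section 5. Section 6 contains the counterexamples.

\medskip
\noindent{\bf Notation.} We write $r=|x|$, $\hat x=x/r$, $R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$. The scalar product is $\w{\cdot,\cdot}$, while $(u,v)=\int uv\,dx$ is bilinear and $f\otimes f=(f,\cdot)f$. The space $\vH$ has the norm $(\|\nabla u\|^2+\|\w{x}^{-\mu}u\|^2)^{1/2}$, and $\vH^*$ is its dual. We put $w(x)=\w{x}^{1-\mu}$, $L^2_a=e^{-aw}L^2$ and
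\[
\gamma=\frac{2\mu}{1-\mu}.
\]
The Riesz projection of a discrete eigenvalue $\la\in\sigma_d(H)$ is $\Pi_\la$. Statements of \cite{w} are quoted from the arXiv version.

\section{Statement of results}

Fix $\mu\in\,]0,1[$. The first class of model potentials is that of \cite{w}.

\begin{definition}
$\vV$ is the class of $-\Delta$-compact potentials $V_0$ such that, for some $c,C>0$ and all $u\in H^2$,
\[
|\w{H_0u,u}|\ge c\|u\|_\vH^2,\qquad \Re\w{H_0u,u}\ge c\|\nabla u\|^2,\qquad|\Im V_0(x)|\le C\w{x}^{-c}.
\]
\end{definition}

Let $\Sigma_0$ be the smallest closed convex sector with vertex $0$ which contains the numerical range $N(H_0)$, and let $\vartheta(H_0)$ be its opening. One always has $\vartheta(H_0)\le\pi$. Moreover $\vartheta(H_0)\le\pi/2$ if $\Im V_0\le0$, and $\vartheta(H_0)=0$ if $V_0$ is real. By \cite[Proposition 4.1]{w} there are $p\ge1$ and $c>0$ such that
\be\label{p}
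\Re z\ge c|z|^p\qquad\text{for }z\in N(H_0),\ |z|\le1 .
\ee
One can take $p=1$ if $\Sigma_0\setminus\{0\}$ lies in the open right half-plane.

We say that $V_0$ is \emph{analytic in the angle $\Theta$} if $r\mapsto V_0(r\hat x)$ extends holomorphically to a region $\{|r|>R,\ |\arg r|<\Theta\}$ of the Riemann surface of the logarithm, and is $O(|r|^{-2\mu})$ there, uniformly in $\hat x$.

\begin{definition}
$\vA_\infty$ is the class of bounded $V_0=V_1-iV_2\in\vV$, with $V_1,V_2$ real, which are analytic in some positive angle and satisfy one of the following two conditions outside a ball:
\[
V_2\ge0\ \text{ and }\ x\cdot\nabla V_1\le-c|x|^{-2\mu};\qquad\text{or}\qquad V_2\ge c|x|^{-2\mu}.
\]
\end{definition}

This class contains the class $\vA$ for which (\ref{intro}) is stated in \cite{w}, and it has no restriction on the dimension. For $V_0\in\vA_\infty$ the cut-off resolvent of $H$ continues meromorphically from $\bC_+$ across $]0,+\infty[$. We denote by $r_+(H)$ the set of its positive poles.

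\begin{definition}
$\vC$ is the class of $V_0\in\vV$ which are analytic in the angle $\pi/(1-\mu)$ and satisfy there $r^{2\mu}V_0(r\hat x)\to v(\hat x)$ uniformly as $|r|\to\infty$, where $|v|\ge c>0$ and
\be\label{C}
-\frac\pi2\le\alpha_-\le\arg v\le\alpha_+\le\frac\pi2,\qquad \alpha_+-\alpha_-<\min\{\pi,2\pi(1-\mu)\}.
\ee
\end{definition}

For example, $c\w{x}^{-2\mu}\in\vC$ for all $\mu$ and all $c\ne0$ with $\Re c\ge0$. We define the algebraic multiplicity of the threshold by
\[
m(H)=\dim\bigcup_{j\ge1}\ker H^j .
\]

\begin{theorem}\label{thA}
Let $V_0\in\vV$. Assume that either
\[
\text{\rm(a)}\quad\gamma\pi+\vartheta(H_0)\le2\pi,\qquad\text{or}\qquad\text{\rm(b)}\quad V_0\in\vC .
\]
Then for every $W\in L^\infty_{\rm comp}(\bR^n;\bC)$ one has $m(H)<\infty$, and {\rm(\ref{F})} holds.
\end{theorem}

Condition (a) gives the first three lines of the table. In all these cases the following expansions hold without any assumption at zero energy.

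\begin{theorem}\label{thB}
Let $V_0\in\vV$ and $W\in L^\infty_{\rm comp}$, and suppose that $m(H)<\infty$.

{\rm(a).} $H$ has finitely many eigenvalues with $\Re\la\le0$. There is a polynomial $\widetilde\Pi_0(t)$ with coefficients of finite rank such that, for every $a>0$,
\be\label{heat}
\Big\|e^{-aw}\Big(e^{-tH}-\!\!\sum_{\la\in\sigma_d(H),\,\Re\la\le0}\!\!e^{-tH}\Pi_\la-\widetilde\Pi_0(t)\Big)\Big\|\le C_ae^{-c_at^{1/(1+p\gamma)}},\quad t>0.
\ee

{\rm(b).} If $V_0\in\vA_\infty$, the sets $\sigma_d(H)\cap\overline\bC_+$ and $r_+(H)$ are finite, and {\rm(\ref{intro})} holds for $t>0$ with $c>0$ independent of $\chi$. The polynomials $\Pi_0$ and $P_\nu$ have coefficients of finite rank.

Conversely, $m(H)$ is finite if {\rm(\ref{heat})} holds, or if $V_0\in\vA_\infty$ and {\rm(\ref{intro})} holds, with finite sums and some polynomials.
\end{theorem}

For $p=1$ the exponent in (\ref{heat}) is $\frac{1-\mu}{1+\mu}$. In \cite{w} this exponent is stated for every $p$. For $p>1$ we claim only the smaller one, which is what the contour argument gives.

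The next theorem shows that condition (a) of Theorem \ref{thA} is optimal for each value of the angle.

\begin{theorem}\label{thC}
Let $n\ge3$, $0\le\vartheta\le\pi$ and $\gamma\pi+\vartheta>2\pi$. There exist $V_0\in\vV$ and $W\in C_0^\infty$ such that
\[
\vartheta(H_0)\le\vartheta,\qquad |V_0(x)|\le C\w{x}^{-2\mu}\log^4(2+|x|),\qquad m(H)=\infty .
\]
If $\vartheta=0$, then $V_0$ is real.
\end{theorem}

\begin{cor}
Let $n\ge3$. The expansion {\rm(\ref{heat})} holds for all $V_0\in\vV$ and all $W\in L^\infty_{\rm comp}$ if and only if $\mu\le1/3$. It holds for all real $V_0\in\vV$ and all complex $W\in L^\infty_{\rm comp}$ if and only if $\mu\le1/2$.
\end{cor}

Analyticity alone does not imply (\ref{F}), and in dimension one the constant $2\pi(1-\mu)$ in (\ref{C}) is optimal.

\begin{theorem}\label{thD}
Let $n=1$, $\frac12<\mu<1$ and $|\alpha|<\pi(\mu-\frac12)$. Then
\[
H=-\frac{d^2}{dx^2}-\frac{e^{i\alpha}}{(1+ix)^{2\mu}}
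\]
satisfies $m(H)=\infty$. It has the form $H_0+W$, where $V_0$ fulfils all conditions of the class $\vC$ except that $\alpha_+-\alpha_-=2\pi(1-\mu)$. If $\mu>\frac34$ and $\alpha=-\frac\pi4$, then also $V_0\in\vA_\infty$, so that both {\rm(\ref{heat})} and {\rm(\ref{intro})} fail.
\end{theorem}

Two questions remain open. We do not know whether Theorem \ref{thC} holds for $n\le2$. Also, its potentials are not analytic. So for $n\ge2$ we do not know whether (\ref{intro}) can fail for a potential in $\vA$ which is not covered by Theorem \ref{thA}.

\section{Gevrey expansions of the model resolvent}

\subsection{Gevrey expansions}
Let $\Omega$ be a subset of the Riemann surface of the logarithm which accumulates at $0$. For a function with values in a Banach space, we write $f\in\vG(\Omega)$, with \emph{constant} $A$, if
\be\label{G}
\|f(z)-f_{(N)}(z)\|\le CA^NN^{\gamma N}|z|^N,\qquad f_{(N)}(z)=\sum_{j<N}f_jz^j,
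\ee
for all $N\ge0$ and all $z\in\Omega$ in a fixed neighbourhood of $0$. Then $\|f_j\|\le CA^jj^{\gamma j}$. The product of two such functions belongs to $\vG(\Omega)$ with constant $2A$. So does $z^{-k}f$ if $f_0=\dots=f_{k-1}=0$.

If $\Phi$ is holomorphic near $f_0$, then $\Phi(f)\in\vG(\Omega)$. Indeed, for small $\delta$ the function $\Phi(f_{(N)})$ is holomorphic and uniformly bounded in $|z|\le\la_N=\delta N^{-\gamma}$. Cauchy's estimates give (\ref{G}) for $|z|\le\la_N/2$. They also bound the $j$-th coefficient by $C\la_N^{-j}$ for $j<N$, which gives (\ref{G}) for $|z|\ge\la_N/2$.

Finally, for small $\la>0$ and $N=[(eA\la)^{-1/\gamma}]$ one has
\be\label{trunc}
\|f_{(N)}\|\le C\ \text{ on }\{|z|\le\la\},\qquad\|f-f_{(N)}\|\le Ce^{-N}\ \text{ on }\Omega\cap\{|z|\le\la\}.
\ee

\begin{lemma}[Watson, Nevanlinna]\label{watson}
Let $\Omega_*=\{e^{i\varphi}\zeta^{-\gamma};\ \Re\zeta>R\}$ with $\varphi\in\bR$ and $R>0$. A scalar holomorphic function $f\in\vG(\Omega_*)$ whose coefficients all vanish is identically zero.
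\end{lemma}

\begin{proof}
By (\ref{trunc}), $|f|\le Ce^{-c|\zeta|}$ in a closed half-plane. On the other hand, a nonzero bounded holomorphic function in a half-plane satisfies $\int(1+y^2)^{-1}\log|f|\,dy>-\infty$ on the boundary line.
\end{proof}

The next lemma is a variant of \cite[Theorem 2.1]{w}. We need it for operators which are not globally coercive.

\begin{lemma}\label{gevrey}
Let $P=-\nabla\cdot\mathsf a\nabla+\mathsf b\cdot\nabla+V$ be closed with domain $H^2$, where $\mathsf a$ is a Lipschitz matrix and $|\mathsf a|+\w{x}^\mu|\mathsf b|\le C_0$. Assume that
\be\label{apriori}
\|u\|_\vH\le C_0\|(P-z_l)u\|_{\vH^*},\qquad u\in H^2,
\ee
for a sequence $z_l\to0$ in the resolvent set. There is $a_0>0$ such that, for $-a_0\le a'<a\le a_0$, the operators $(P-z_l)^{-N}:L^2_a\to L^2_{a'}$ converge in norm to a limit $G^N$.

If $\|(P-z)^{-1}\|\le C|z|^{-k}$ on a set $\Omega$, then $e^{-aw}(P-z)^{-1}\in\vG(\Omega)$ for every $a>0$. The coefficients are $e^{-aw}G^{j+1}$, and the constant $A$ depends only on $a$, $C_0$ and $\mu$.
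\end{lemma}

\begin{proof}
Let $\varphi=aw/(1+\delta w)$ with $\delta>0$. Since $|\nabla\varphi|\le|a|\w{x}^{-\mu}$, the operator $e^\varphi Pe^{-\varphi}-P:\vH\to\vH^*$ has norm $O(|a|)$. Apply (\ref{apriori}) to $e^\varphi u$ and let $\delta\to0$. For $|a|\le a_0$ small and $f$ of compact support, this gives
\be\label{agmon}
\|\w{x}^{-\mu}e^{aw}(P-z_l)^{-1}f\|\le2C_0\|\w{x}^{\mu}e^{aw}f\|.
\ee
We use this at the exponent $(a+a')/2$, together with $\w{x}^\mu e^{-\delta w}\le C\delta^{-\gamma/2}$. It follows that $(P-z_l)^{-1}:L^2_a\to L^2_{a'}$ has norm at most $C(a-a')^{-\gamma}$. Dividing $[a',a]$ into $N$ equal parts, we see that any product of $N$ such resolvents has norm at most $(CN^\gamma(a-a')^{-\gamma})^N$. By the resolvent identity, $(P-z_l)^{-N}$ is therefore a Cauchy sequence, and $G^N$ obeys the same bound.

Passing to the limit in the iterated resolvent identity gives
\[
(P-z)^{-1}=\sum_{j<N}z^jG^{j+1}+z^NG^N(P-z)^{-1}:L^2\to L^2_{-a}.
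\]
Using this with $N+k$ in place of $N$, we obtain (\ref{G}).
\end{proof}

The lemma applies to $H_0$ with $z_l<0$, because $|\w{(H_0-z_l)u,u}|\ge|\w{H_0u,u}|$. We write $G_0^N$ for the limits. If $v\in L^2_{\rm comp}$, then $G_0^Nv\in H^2$ and $H_0G_0^Nv=G_0^{N-1}v$, since $H_0$ is closed.

\subsection{Distortion with large angles}
Let $V_0\in\vV$ be analytic in the angle $\Theta$, and let $\theta$ vary in a bounded subset of $\{|\Im\theta|<\Theta\}$. Choose a smooth nondecreasing function $g(r)$ with $g=0$ for $r\le R$ and $g=1$ near infinity. We take $R$ large and let $g$ vary so slowly that $|\theta|rg'\le1/2$. The substitution $r\mapsto re^{\theta g(r)}$ turns $H_0$ into
\[
H_0(\theta)=-J^{-1}\nabla\cdot J\mathsf a\nabla+V_0(e^{\theta g}x),\qquad J=e^{n\theta g}(1+\theta rg').
\]
The matrix $e^{2\theta g}\mathsf a$ is equal to $(1+\theta rg')^{-2}$ in the radial direction and to $1$ in the tangential ones, so its real part is positive. Thus $H_0(\theta)$ is elliptic. It is holomorphic in $\theta$ as an operator $H^2\to L^2$ and as an operator $\vH\to\vH^*$. For real $\theta$ it is conjugate to $H_0$ by a change of variables which is the identity for $r\le R$.

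Put $\|u\|_z^2=\|u\|_\vH^2+|z|\|u\|^2$, and let $\|\cdot\|_z^*$ be the dual norm.

\begin{lemma}\label{dist}
Let $\Sigma$ be a closed sector of opening less than $\pi$. Assume that $e^{-2\theta}\in\Sigma$, and that $V_0(e^\theta x)\in\Sigma$ and $|V_0(e^\theta x)|\ge c|x|^{-2\mu}$ for large $x$. Then $H_0(\theta):\vH\to\vH^*$ is Fredholm of index zero.

If it is invertible and $\delta>0$, then every small $z\ne0$ at angular distance at least $\delta$ from $\Sigma$ is in the resolvent set, and
\be\label{zest}
\|u\|_z\le C\|(H_0(\theta)-z)u\|_z^* .
\ee
This remains true, uniformly, for nearby values of $\theta$. In particular {\rm(\ref{apriori})} holds at these points and the resolvent is $O(|z|^{-1})$.
\end{lemma}

\begin{proof}
The set $\Sigma\cup\{-z\}$ lies in a sector whose opening stays below $\pi$. Hence $|\w{(H_0(\theta)-z)u,u}|\ge c\|u\|_z^2$ if $u$ is supported outside a large ball. Together with the local elliptic estimate, this gives
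\be\label{semi}
\|u\|_z\le C\|(H_0(\theta)-z)u\|_z^*+C\|u\|_{L^2(B)}
\ee
for some ball $B$, also when $z=0$. So $H_0(\theta)$ has closed range and finite-dimensional kernel. Its index is zero because $JH_0(\theta)$ is symmetric for the form $(\cdot,\cdot)$.

Suppose that (\ref{zest}) fails along $z_l\to0$ and $u_l$ with $\|u_l\|_{z_l}=1$. A subsequence of $u_l$ converges weakly in $\vH$, and strongly in $L^2(B)$, to an element of the kernel. By (\ref{semi}) this element is not zero, a contradiction. Estimate (\ref{zest}) and the symmetry show that $H_0(\theta)-z:H^1\to H^{-1}$ is bijective, and elliptic regularity applies. Finally, (\ref{zest}) is stable under perturbations which are small from $\vH$ to $\vH^*$.
\end{proof}

\section{Threshold spectral analysis}

\subsection{The finite order condition}
Fix $\chi_0\in C_0^\infty$ equal to $1$ on $\supp W$, and put
\[
M(z)=\chi_0R_0(z)\chi_0,\qquad F(z)=1+WM(z).
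\]
The resolvent equation gives
\be\label{res}
R(z)=R_0(z)-R_0(z)\chi_0F(z)^{-1}WR_0(z),\qquad F(z)^{-1}=1-WR(z)\chi_0 .
\ee
By Lemma \ref{gevrey}, $M\in\vG(\bR_-)$, and its limit at $0$ is compact. So we can choose $R_-:\bC^d\to L^2$ and $R_+:L^2\to\bC^d$ such that
\[
\begin{pmatrix}F(z)&R_-\\R_+&0\end{pmatrix}^{-1}=\begin{pmatrix}E&E_+\\E_-&E_{-+}\end{pmatrix}
\]
exists for small $z$. Put $\omega(z)=\det E_{-+}(z)$, with $\omega=1$ if $d=0$. Then $F(z)$ is invertible if and only if $\omega(z)\ne0$, and
\be\label{gru}
F^{-1}=E-E_+E_{-+}^{-1}E_-,\qquad E_{-+}^{-1}=-R_+F^{-1}R_- .
\ee
The four entries and $\omega$ are holomorphic functions of $M(z)$. They therefore belong to $\vG(\Omega)$ whenever $M$, or a continuation of $M$, does.

\begin{prop}\label{equiv}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The expansion of $\omega$ has a nonzero coefficient.
\item[(ii)] For some $k$, $R(z)$ exists and is $O(|z|^{-k})$ for small $z<0$.
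\item[(iii)] $m(H)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{res}) and (\ref{gru}), (i) and (ii) are equivalent.

Assume (ii). If $H^Nu=0$, then $R(z)u=-\sum_{j<N}z^{-j-1}H^ju$, hence $H^ku=0$. Moreover, $u\mapsto Wu$ maps $\ker H$ injectively into the finite-dimensional space $\ker F(0)$. This proves (iii).

Assume that (i) fails. The formal series of $E_{-+}$ then has a nonzero null vector with entries in $\bC[[z]]$. Applying $E_+$ and dividing by a power of $z$, we obtain a formal series $v=\sum v_jz^j$ with $Fv=0$ and $v_0\ne0$. The $v_j$ are supported in $\supp W$. Put $u_j=\sum_{i\le j}G_0^{i+1}v_{j-i}$ and $u_{-1}=0$. Then $H_0u_j=v_j+u_{j-1}$ and $Wu_j=-v_j$. Hence $Hu_j=u_{j-1}$ for all $j\ge0$, with $u_0\ne0$, and (iii) fails.
\end{proof}

The first step of this proof also applies to the Grushin determinant of $1+R_0(z)W$ used in \cite[Section 6.3]{w}. Thus (\ref{F}) does not depend on the choice of the Grushin problem.

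\subsection{Proof of Theorem \ref{thA}}
Suppose that all coefficients of $\omega$ vanish. We show in both cases that $\omega=0$ on a non-discrete subset of $\bC\setminus\Sigma_0$. This contradicts the analytic Fredholm theorem, because $F(z)$ is invertible for large negative $z$.

(a). The sector $\bC\setminus\Sigma_0$ has opening at least $\gamma\pi$. Define $\Omega_*$ as in Lemma \ref{watson}, where $\varphi$ is the direction of the bisector and $R\ge1$ is large. The angular distance from $z=e^{i\varphi}\zeta^{-\gamma}\in\Omega_*$ to $\Sigma_0$ is at least $\gamma(\frac\pi2-|\arg\zeta|)\ge\gamma/|\zeta|$. Hence
\[
\|R_0(z)\|\le\operatorname{dist}(z,\Sigma_0)^{-1}\le C|z|^{-1-1/\gamma},\qquad z\in\Omega_* .
\]
Lemma \ref{gevrey} gives $\omega\in\vG(\Omega_*)$, and Lemma \ref{watson} gives $\omega=0$ on $\Omega_*$.

(b). For $\tau\in\bR$, let $I(\tau)$ be the smallest interval containing $-2\tau$ and $\alpha_\pm-2\mu\tau$. Its length is less than $\pi$ when
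\[
\tau_-:=-\frac{\pi+\alpha_-}{2(1-\mu)}<\tau<\tau_+:=\frac{\pi-\alpha_+}{2(1-\mu)}.
\]
If $\Im\theta=\tau$ is in this range, Lemma \ref{dist} applies with any sector slightly larger than $\{\arg z\in I(\tau)\}$. The set
\[
\vU=\{(\tau,\varphi);\ \tau_-<\tau<\tau_+,\ \max I(\tau)<\varphi<2\pi+\min I(\tau)\}
\]
is open and convex, and it contains $(0,\pi)$. Its projection on the $\varphi$-axis is the interval $]\alpha_+-2\mu\tau_+,\,2\pi+\alpha_--2\mu\tau_-[$. By (\ref{C}), the length of this interval is
\[
\frac{2\pi-(\alpha_+-\alpha_-)}{1-\mu}>\gamma\pi .
\]
Choose an open convex set $\vU'\Subset\vU$ which contains $(0,\pi)$ and whose projection $I'$ is still longer than $\gamma\pi$. Fix one function $g$ for all $\theta$ in the rectangle $|\Re\theta|<1$, $\tau_-<\Im\theta<\tau_+$.

The Fredholm family $H_0(\theta):\vH\to\vH^*$ is invertible at $\theta=0$, hence outside a discrete set. Choose a line $\Re\theta=s$ which avoids this set. By Lemma \ref{dist} and compactness, there is $\ep>0$ such that (\ref{zest}) holds uniformly for
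\[
|\Re\theta-s|<\ep,\qquad(\Im\theta,\arg z)\in\vU',\qquad0<|z|<\ep .
\]
This domain is convex in the variables $(\theta,\log z)$, and $\chi_0(H_0(\theta)-z)^{-1}\chi_0$ is holomorphic on it. For real $\theta$ and $\arg z$ near $\pi$, this function equals $M(z)$. Its $\theta$-derivative therefore vanishes identically. Since the sections at fixed $z$ are connected, it defines a holomorphic continuation of $M$ to
\[
\Omega=\{0<|z|<\ep,\ \arg z\in I'\}.
\]

By Lemma \ref{gevrey}, estimate (\ref{G}) holds for $M$ on finitely many overlapping subsectors which cover $\Omega$. The coefficients agree on the overlaps, so $M$ and $\omega$ belong to $\vG(\Omega)$. As $\Omega$ contains a domain $\Omega_*$, Lemma \ref{watson} shows that $\omega$ vanishes identically. In particular it vanishes on a segment of $\bR_-$. \qed

\section{Large time expansions}

We follow the contour method of \cite{w}. Suppose that $\omega$ vanishes to the finite order $k$ and that $M\in\vG(\Omega)$ with the same coefficients as on $\bR_-$. By (\ref{gru}), $F(z)$ is invertible for small $z\in\Omega$ and
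\be\label{laurent}
z^kF(z)^{-1}\in\vG(\Omega),\quad\text{with first $k$ coefficients of finite rank.}
\ee

\begin{lemma}\label{contour}
Let $\Omega=\{0<|z|\le\delta,\ \Re z\le c|z|^p\}$ with $0<c,\delta<1$ and $p\ge1$. Let $\Gamma$ follow the curve $\{\Re z=c|z|^p,\ |z|\le\delta\}$, passing around $0$ through $\Omega$. If $f$ is holomorphic near $\Omega$ and $z^kf\in\vG(\Omega)$ with constant $A$, then
\[
\int_\Gamma e^{-tz}f(z)\,dz=Q(t)+O\big(e^{-c't^{1/(1+p\gamma)}}\big),\qquad t\to+\infty .
\]
Here $Q$ is a polynomial whose coefficients are multiples of the polar coefficients of $f$, and $c'>0$ depends only on $A$, $c$, $p$ and $\gamma$.
\end{lemma}

\begin{proof}
For the polar part of $f$, close $\Gamma$ by a vertical segment in $\Re z>0$. This gives $Q(t)$ and an exponentially small term. We may now assume that $f\in\vG(\Omega)$ and that $\Gamma$ passes through $0$.

Put $\la=t^{-\gamma/(1+p\gamma)}$. The part $|z|\ge\la$ contributes $O(e^{-ct\la^p})$. On the remaining part, replace $f$ by the polynomial $f_{(N)}$ of (\ref{trunc}), with error $O(e^{-N})$. Then move the path to the arc $\{|z|=\la,\ \Re z\ge c\la^p\}$, which again contributes $O(e^{-ct\la^p})$. Since $t\la^p=\la^{-1/\gamma}=t^{1/(1+p\gamma)}$, the lemma follows.
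\end{proof}

\subsection{The heat semigroup}
We prove Theorem \ref{thB} (a). Take $\Omega$ as in Lemma \ref{contour}, with $c$ and $\delta$ small. By (\ref{p}), $\|R_0(z)\|\le C|z|^{-p}$ on $\Omega$. Lemma \ref{gevrey}, (\ref{res}) and (\ref{laurent}) show that $\Omega$ is in the resolvent set of $H$ and that $z^ke^{-aw}R(z)\in\vG(\Omega)$. The polar coefficients have finite rank.

The operator $H$ is $m$-sectorial with essential spectrum $[0,+\infty[$. Continue the two ends of $\Gamma$ to infinity inside a half-plane $\Re z\ge c''>0$, avoiding the spectrum and ending on rays outside the numerical range. Only finitely many eigenvalues lie to the left of this contour, and those with positive real part give exponentially small terms. Cauchy's formula for $e^{-tH}$ and Lemma \ref{contour} now give (\ref{heat}).

Conversely, assume (\ref{heat}) and let $H^Nu=0$. Then $\Pi_\la u=0$ for $\la\in\sigma_d(H)$, and $e^{-tH}u$ is a polynomial in $t$. By (\ref{heat}) this polynomial equals $\widetilde\Pi_0(t)u$. Hence $H^{d+1}u=0$ with $d=\deg\widetilde\Pi_0$, and $m(H)<\infty$. \qed

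\subsection{The Schr\"odinger semigroup}
We prove Theorem \ref{thB} (b). Take $\theta=i\tau$ with $\tau>0$ small, and $g(r)=g_1(r/R)$, where $g_1(r)>0$ exactly for $r>1$. The radius $R$ is chosen so that $g=0$ on the supports of $\chi$ and $\chi_0$. Put $H(\theta)=H_0(\theta)+W$. Its resolvent is meromorphic outside $e^{-2i\tau}[0,+\infty[$, with poles of finite rank, and $\chi(H(\theta)-z)^{-1}\chi$ continues $\chi R(z)\chi$ from $\bC_+$ (see \cite{hun,sz}).

The polar coefficients at $\nu>0$, as operators $L^2_{\rm comp}\to L^2_{\rm loc}$, are symmetric and are annihilated by a power of $H-\nu$. By unique continuation, their ranks are not changed by a cut-off $\chi\not\equiv0$. In particular $r_+(H)$ does not depend on $\chi$.

\emph{Low energies.} For large $x$ one has
\[
\Im V_0(e^{i\tau}x)=-V_2+\tau x\cdot\nabla V_1+O(\tau^2|x|^{-2\mu})\le-c\tau|x|^{-2\mu}.
\]
So Lemma \ref{dist} applies with $\Sigma=\{-\pi+2\delta\le\arg z\le-2\delta\}$, for some $\delta>0$ independent of $R$. Also, $H_0(\theta)-H_0:\vH\to\vH^*$ is $O(\tau)$ uniformly in $R$. Hence $H_0(\theta)$ is invertible, and (\ref{apriori}) holds for $z_l<0$ with $C_0$ independent of $R$.

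Let $\Omega=\{-\delta\le\arg z\le\pi+\delta\}$. Lemma \ref{gevrey} gives $\chi R_0\chi\in\vG(\Omega)$ for the continued resolvent. By (\ref{res}) and (\ref{laurent}), $z^k\chi R\chi\in\vG(\Omega)$. The constant $A$ does not depend on $\chi$, and the ranks of the polar coefficients are bounded independently of $\chi$.

\emph{High energies.} We use the following result of Galkowski, Lafontaine and Spence \cite[Theorem 3.2]{gls}. Let the Laplacian be scaled along the curve $\varrho+if(\varrho)\tan\tau$, where $f$ is smooth, $f=0$ for $\varrho\le R$, $f'>0$ for $\varrho>R$, and $f(\varrho)=\varrho$ near infinity. Then its resolvent on $L^2$ is $O(\la^{-1/2})$ as $\la\to+\infty$. Our curve has this form after a change of parameter. For $\la\to-\infty$ the bound follows from ellipticity.

Since $V_0+W$ is bounded, a Neumann series gives $\|(H(\theta)-z)^{-1}\|\le C|z|^{-1/2}$ for large $z$ in any horizontal strip. With the low-energy result, this shows that $\overline\bC_+\setminus\{0\}$ contains only finitely many poles.

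\emph{The contour.} For large $y$,
\[
\chi e^{-itH}\chi=\frac1{2\pi i}\int_{\Im z=y}e^{-itz}\chi R(z)\chi\,dz .
\]
The tails converge absolutely after two integrations by parts, because the second derivative of the resolvent is $O(|z|^{-3/2})$. Move the path to the boundary of $\Omega\cap\{\Im z\ge-\delta'\}$, passing above $0$. Here $\delta'>0$ is so small that no pole with $\Im z<0$ is met. The residues give the two sums in (\ref{intro}), and the horizontal parts are $O(e^{-\delta't})$. Lemma \ref{contour}, in the variable $iz$ and with $p=1$, applies to the remaining part. This proves (\ref{intro}), since $1/(1+\gamma)=(1-\mu)/(1+\mu)$.

Conversely, taking the Laplace transform of (\ref{intro}) gives $\chi_0R(z)\chi_0=O(|z|^{-k})$ for some $k$, as $z\to0$ on $i\bR_+$. By (\ref{res}) and (\ref{gru}), $1/\omega$ is polynomially bounded there. As $\omega\in\vG(\Omega)$, condition (i) of Proposition \ref{equiv} holds. \qed

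\section{Threshold eigenvalues of infinite multiplicity}

\subsection{Proof of Theorem \ref{thD}}
The example uses holomorphy in a half-plane, as do the potentials of Gasymov \cite{ga} and the examples of finite Jordan chains at threshold in \cite{as}.

As $x\to\pm\infty$, the potential is asymptotic to $e^{i\alpha_\pm}|x|^{-2\mu}$, where $\alpha_\pm=\alpha\pm\pi(1-\mu)$ lie in $]-\frac\pi2,\frac\pi2[$. Let $V_0$ be equal to this potential for large $|x|$ and to $1$ elsewhere. Then $V_0$ has the stated properties. If $\mu>\frac34$ and $\alpha=-\frac\pi4$, both angles $\alpha_\pm$ are negative, so $V_0\in\vA_\infty$.

In the variable $\zeta=1+ix$ one has $H=\partial_\zeta^2-e^{i\alpha}\zeta^{-2\mu}$. The equation $Hu_0=0$ has the solution
\[
u_0=\sqrt\zeta\,K_{\frac1{2(1-\mu)}}(\xi),\qquad\xi=\frac{e^{i\alpha/2}\zeta^{1-\mu}}{1-\mu}.
\]
For $\Re\zeta\ge1$ we have $|\arg\xi|<\pi/4$. Macdonald's function has no zeros in this sector \cite[\S15.7]{wa}, and its asymptotics give $|u_0|\asymp|\zeta|^{\mu/2}e^{-\Re\xi}$. Put $f_0=1$ and define
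\[
f_j'(\zeta)=-\frac{1}{u_0(\zeta)^2}\int_1^\infty(u_0^2f_{j-1})(s\zeta)\,\zeta\,ds,\qquad f_j(1)=0 .
\]
Since $|u_0(s\zeta)/u_0(\zeta)|\le Ce^{-cs^{1-\mu}}$ for $s\ge1$, induction shows that each $f_j$ is holomorphic and polynomially bounded in $\Re\zeta\ge1$. Moreover $(u_0^2f_j')'=u_0^2f_{j-1}$. So the functions $u_j=u_0f_j$ are square integrable on the line $\Re\zeta=1$ and satisfy $Hu_j=u_{j-1}$. \qed

\subsection{The background operator}
The rest of the paper is devoted to Theorem \ref{thC}. Its hypothesis implies $\gamma>1$. If $\vartheta=\pi$ we decrease $\vartheta$ slightly, so we may assume that $\vartheta<\pi$.

Put $L=r^\mu$ and $\sigma=r^{1-\mu}/(1-\mu)$, so that $d\sigma=dr/L$, $r/L\asymp\sigma$ and $L^2\asymp\sigma^\gamma$. Fix a smooth radial function $U>0$ equal to $r^{-2\mu}$ for $r\ge1$. For large integers $m$, choose smooth radial functions $U_m\ge U$, equal to $U$ for $\sigma\le2^{m+1}$ and constant for $\sigma\ge2^{m+2}$, with $|(r\partial_r)^kU_m|\le CU_m$ for $k=1,2$. Fix $c_0>0$ such that $|z|\le U_m/4$ on the disc
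\[
\vD_m=\{|z|\le c_02^{-\gamma m}\}.
\]
For $z\in\vD_m$ put $G=(-\Delta+U_m-z)^{-1}$. We also allow $m=\infty$, with $U_\infty=U$, $z=0$ and $G:\vH^*\to\vH$. For $\sigma\le2^{m+1}$ define
\[
S(r,z)=\int_0^r\sqrt{s^{-2\mu}-z}\,ds,\qquad\psi(r,z)=r^{\frac{1-n}2}(r^{-2\mu}-z)^{-\frac14}e^{-S(r,z)} .
\]
Then $|\psi|\asymp r^{1-n/2}\sigma^{-1/2}e^{-\Re S}$ and $\frac12\le\Re\partial_\sigma S\le2$.

\begin{lemma}\label{green}
For large $R$ the following estimates hold uniformly in large $m$, in $z\in\vD_m$ and in $\sigma\le2^{m+1}$.

{\rm(a).} If $h\in L^2$ is supported in $\{r\le R\}$, then $\|Gh\|\le C\|h\|$, and $|Gh(x)|\le C|\psi(r,z)|\,\|h\|$ for $r\ge2R$.

{\rm(b).} If $r'\ge R$ and $d=\min\{\sigma',\sigma-\sigma'\}\ge c>0$, then
\[
|G(x,x')|\le C\,\frac{|\psi(r,z)|}{|\psi(r',z)|}\,\frac{L'^{\,2-n}}{d\,(1+\sqrt d\,|\hat x\wedge\hat x'|)^{1/2}} .
\]
Here primes refer to the point $x'$.
\end{lemma}

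\begin{proof}
Let $t=\log r$, $\nu=\ell+n/2-1$ and $Q=\nu^2+r^2(U_m-z)$. Separation of variables gives
\[
G(x,x')=(rr')^{1-n/2}\sum_{\ell\ge0}g_\ell(t,t')Z_\ell(\hat x,\hat x'),
\]
where $g_\ell$ is the Green function of $-\partial_t^2+Q$ on $\bR$ and $Z_\ell$ is the zonal harmonic of degree $\ell$. One has $|\arg Q|\le\pi/6$, $|Q'|+|Q''|\le C|Q|$, and $|Q|\ge c\sigma^2$ for $r\ge1$. The error integral $\int_t^\infty|Q^{-1/4}(Q^{-1/4})''|$ of the Liouville--Green theorem \cite[Ch.~2, \S2]{fe} is thus $O(1/\sigma)$. That theorem provides a decaying solution
\be\label{LG}
y_\ell=Q^{-1/4}e^{-\int^t\sqrt Q}\,(1+O(1/\sigma)),
\ee
uniformly in $\ell$, $m$ and $z$. Moreover
\be\label{gain}
\Re\big(\sqrt Q-\sqrt{Q-\nu^2}\big)\asymp\big|\sqrt Q-\sqrt{Q-\nu^2}\big|\asymp\frac{\nu^2}{\nu+\sigma},\qquad dt\asymp\frac{d\sigma}\sigma .
\ee

The first bound in (a) is proved like (\ref{agmon}). By coercivity, the trace of $Gh$ on $\{r=R\}$ is $O(\|h\|)$ in $L^2$. From $R$ to $r\ge2R$, its $\ell$-th component is multiplied by $O(|\psi|e^{-c\ell})$, according to (\ref{LG}) and (\ref{gain}). This proves (a).

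The function $y=g_\ell(\cdot,t')$ satisfies
\[
|y(t')|\ge\int(|y'|^2+\Re Q\,|y|^2)\ge c|Q(t')|^{1/2}|y(t')|^2,
\]
and it is a multiple of $y_\ell$ for $t>t'$. Put $\ell_*=\sigma'/\sqrt d\ge\sqrt d$. Integrating (\ref{gain}) over $[\sigma',\sigma'+d]$, we get
\[
|g_\ell(t,t')|\le C(\sigma\sigma')^{-1/2}e^{-\Re(S-S')}e^{-c\ell/\ell_*}.
\]
The classical bound for Gegenbauer polynomials \cite[\S7.33]{sze} gives, for $n\ge3$,
\[
|Z_\ell|\le C\w{\ell}^{n-2}(1+\ell|\hat x\wedge\hat x'|)^{-1/2}.
\]
Hence $\sum_\ell e^{-c\ell/\ell_*}|Z_\ell|\le C\ell_*^{n-1}(1+\ell_*|\hat x\wedge\hat x'|)^{-1/2}$. This proves (b), because $r'/\sigma'\asymp L'$ and $d^{-(n-1)/2}\le C/d$.
\end{proof}

We next create a zero eigenvalue whose eigenfunction has a phase depending on the direction at infinity. This will let real wells produce residues of arbitrary phase.

\begin{lemma}\label{core}
There are $b\in\,]\frac32,2[$ and $W_0,W_1,f\in C_0^\infty(\{r<R\})$ with the following properties. Put
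\[
K=W_0+\xi W_1+f\otimes f,\qquad P=-\Delta+U_m+K-z,\qquad Y(\hat x)=(1+ib\hat x_1)^4 .
\]
For small $\xi\in\bC$, large $m$ and $z\in\vD_m$, one has $P^{-1}=G-GT_0G$, with $T_0$ uniformly bounded on $L^2(\{r<R\})$. The function $u_*=P^{-1}f$ satisfies
\be\label{far}
\omega_*:=1-(f,u_*)=\xi+O(|\xi|^2+2^{-\gamma m}),\qquad u_*=\psi\,(Y+o(1)).
\ee
The last relation holds as $r,m\to\infty$ and $\xi\to0$, uniformly for $\sigma\le2^{m+1}$ and $z\in\vD_m$.
\end{lemma}

\begin{proof}
By (\ref{LG}) and (\ref{gain}), for fixed $\ell$ the quotient $r^{1-n/2}y_\ell/\psi$ changes by a factor $1+O(1/\sigma')$ between $r'$ and any $r\ge r'$. So for $m=\infty$ there is a multiple $\psi_\ell$ of $r^{1-n/2}y_\ell$ with $\psi_\ell/\psi\to1$.

Write $Y=\sum_{\ell\le4}Y_\ell$ in spherical harmonics. Since $Y$ does not vanish, for large $r$ we can write $\sum\psi_\ell Y_\ell=\psi_0e^{k_b}$, where $k_b$ is holomorphic in $b$ near $[0,2]$ and $k_0=0$. Modify $\psi_0$ in a ball so that it becomes smooth and positive. Cut off $k_b$ so that it is defined on $\bR^n$ and vanishes on this ball. Put $u_0=\psi_0e^{k_b}$. Choose a real $f$ supported in the ball with $(f,u_0)=1$, and set
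\[
W_0=\Delta u_0/u_0-U,\qquad W_1=f/u_0 .
\]
We enlarge $R$ so that $\{r<R\}$ contains all the supports.

The operator $P_b=-\Delta+U+W_0+f\otimes f:\vH\to\vH^*$ is Fredholm of index zero, and $P_bu_0=f$. For $b=0$ its quadratic form is at least $\int u_0^2|\nabla(u/u_0)|^2+|(f,u)|^2$, so it is injective. By the analytic Fredholm theorem, $P_b$ is invertible for some $b\in\,]\frac32,2[$.

Let $G_R$ be the compression of $G$ to $L^2(\{r<R\})$. By Lemma \ref{green} (a) and the resolvent identity, it differs by $O(2^{-\gamma m})$ from its value at $m=\infty$. Hence $T_0=K(1+G_RK)^{-1}$ is bounded, and $u_*\to u_0$ locally in $H^2$ as $m\to\infty$ and $\xi\to0$. The formula for $\omega_*$ follows, since $(W_1u_0,u_0)=1$.

The $\ell$-th component of $u_*/\psi$ is $O(e^{-c\ell})$. Each fixed component is almost constant beyond a large radius $r'$, and at $r'$ it is close to that of $u_0/\psi$, hence to $Y_\ell$. This proves (\ref{far}).
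\end{proof}

\subsection{The wells}
Let $\ep>0$ be small, and put
\[
\la_j=\ep j^{-\gamma}e^{(-1)^ji\vartheta/2}\quad(j\ge1),\qquad p_j=\prod_{l\ne j}\Big(1-\frac{\la_l}{\la_j}\Big),\qquad\rho=\frac1\gamma .
\]
The hypothesis of Theorem \ref{thC} says precisely that
\[
\kappa:=\frac{\pi}{2\sin\pi\rho}\cos\frac{\rho\vartheta}2\,\cos\rho\Big(\pi-\frac\vartheta2\Big)>0 .
\]

\begin{lemma}\label{prod}
One has $\log|p_j|=2\kappa j+O(\log2j)$. Suppose that $|\hat\la_j/\la_j-1|\le\ep^{1/4}j^{-3}$ for all $j$, and put $D(z)=\prod_j(1-\hat\la_j/z)$. Then
\[
\hat\la_jD'(\hat\la_j)=p_j(1+O(\ep^{1/4})),\qquad|D(z)-1|\le C|\ep/z|\,e^{C|\ep/z|^\rho},
\]
and $|D(z)|\ge ce^{\kappa j}$ on the circle $|z|=\ep(j+\frac12)^{-\gamma}$.
\end{lemma}

\begin{proof}
For $0\le\varphi\le2\pi$ and $x>0$ one has the classical formula
\[
\int_0^\infty\log|1-e^{i\varphi}(x/s)^\gamma|\,ds=\frac{\pi x\cos\rho(\pi-\varphi)}{\sin\pi\rho}.
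\]
The integrand has at most two intervals of monotonicity. For $x\ge1$ it is $O(\log2x)$ when $s\ge\frac12$ and $|s-x|\ge\frac12$. Let $x=j$ or $x=j+\frac12$. The sum of the integrand over the even, or over the odd, positive integers $s\ne x$ is then half the integral, up to $O(\log2j)$. For $x=j$ this gives the formula for $p_j$.

For $x=j+\frac12$ and $z=\ep x^{-\gamma}e^{i\varphi}$, the main term of $\sum_l\log|1-\la_l/z|$ is $\pi x/\sin\pi\rho$ times
\[
\cos\rho\varphi\,\cos\rho(\pi-\tfrac\vartheta2)\ \text{ if }|\varphi|\le\tfrac\vartheta2,\qquad
\cos\tfrac{\rho\vartheta}2\,\cos\rho(\pi-\varphi)\ \text{ if }\tfrac\vartheta2\le\varphi\le2\pi-\tfrac\vartheta2 .
\]
In both cases it is at least $2\kappa x$.

If $z$ is on this circle, or if $z=\la_j$ with $j\ne l$, then $|\la_l|/|z-\la_l|\le Cl$. This quotient is also at most $C(j/l)^\gamma$ for $l>2j$. So replacing every $\la_l$ by $\hat\la_l$ multiplies the products by $1+O(\ep^{1/4})$. The upper bound follows from $|D(z)-1|\le\prod(1+|\hat\la_j/z|)-1$.
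\end{proof}

\emph{Shape of the wells.} Let $\phi_0$ be the positive multiple of $e^{-1/(1-|y|^2)}$ with norm $1$ on the unit ball $B$, extended by $0$. For small $g>0$ put
\[
\phi_g=g+\phi_0,\qquad q_g=\Delta\phi_g/\phi_g\quad\text{on }B .
\]
Since $\Delta\phi_0/\phi_0\asymp(1-|y|)^{-4}$ near $\partial B$, one has $-C\le q_g\le C\log^4(1/g)$. The function $\phi_g$ is a Neumann ground state with the small boundary value $g$:
\be\label{neu}
\mathfrak n_g(u):=\int_B(|\nabla u|^2+q_g|u|^2)=\int_B\phi_g^2|\nabla(u/\phi_g)|^2\ge0 .
\ee
Uniformly for small $g$,
\be\label{gap}
\mathfrak n_g(u)\ge c\int_B\big(|\nabla u|^2+(1+|q_g|)|u|^2\big)\quad\text{if }\int_Bu\phi_g=0 .
\ee
As $q_g\ge-C$, it suffices to bound $\int_B|u|^2$. If this were impossible, there would be normalized $u$ with $\mathfrak n_g(u)\to0$ along a sequence $g\to0$. They are bounded in $H^1(B)$. By (\ref{neu}), a limit is a nonzero multiple of $\phi_0$. But it is also orthogonal to $\phi_0$, a contradiction.

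\emph{Position of the wells.} Regard $S$ as a function of $(\sigma,z)$. It satisfies $S(j\sigma,j^{-\gamma}z)=jS(\sigma,z)$. Let $\kappa_\ep=\kappa+O(\ep)$ solve $\Re S(\kappa_\ep,\ep e^{i\vartheta/2})=\kappa$. Then $\Re S(j\kappa_\ep,\la_j)=\kappa j$ for all $j$. Put
\[
\sigma_j=\kappa_\ep(j+j_0)-N_1\log(j+j_0),
\]
where $N_1$ is fixed below and $j_0$ is large. Then $\sigma_j\asymp j$ and $\kappa/2\le\sigma_{j+1}-\sigma_j\le2\kappa$. Let $r_j$, $L_j$ be the corresponding values of $r$, $L$, and let $a_j=\eta L_j$ with $\eta>0$ small.

The free \emph{parameters} of the construction are
\[
\xi\in\bC\text{ with }|\xi|\le\xi_0,\qquad s_j\in[-\tfrac12,\tfrac12],\qquad h_j\in[-2,2]\qquad(j\ge1).
\]
With $c_n=(n-2)|\mathbb S^{n-1}|$, define $x_j\in\bR^n$ and $g_j>0$ by
\begin{align}
x_j&=r_j\Big(s_j,\ \sqrt{1-s_j^2}\cos(\pi\sqrt2j),\ \sqrt{1-s_j^2}\sin(\pi\sqrt2j),\ 0,\dots,0\Big),\nonumber\\
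g_j^2&=\frac{e^{2h_j}\ep^{3/2}}{c_n^2a_j^{n-4}|p_j|\,|\psi(r_j,\la_j)|^2}.\label{gj}
\end{align}
Let $B_j=x_j+a_jB$. Our potentials are
\be\label{V0}
V_0=\begin{cases}a_j^{-2}q_{g_j}\big(\frac{x-x_j}{a_j}\big)+\la_j&\text{in }B_j,\\ U&\text{outside }\bigcup B_j,\end{cases}\qquad W=W_0+\xi W_1 .
\ee

We choose successively $\xi_0$ small, $j_0$ large, a large lower bound $m_0$ for $m$, $\eta$ small and $\ep$ small. From now on, $o(1)$ denotes a quantity which these choices make as small as we wish, uniformly in $j$, $m$, $z$ and the parameters. Constants $C$ may depend on $j_0$, but not on $m_0$, $\eta$, $\ep$. Constants $C'$ may also depend on $m_0$ and $\eta$, but not on $\ep$.

The bounds on $\Re\partial_\sigma S$ give
\[
-2N_1\log j-C\le\Re S(r_j,\la_j)-\kappa j\le-\tfrac12N_1\log j+C .
\]
By Lemma \ref{prod}, the exponential factors in (\ref{gj}) therefore cancel. The remaining factors contribute powers of $j$ whose exponents are bounded independently of $N_1$. So we can fix $N_1$, depending only on $n$, $\mu$ and $\vartheta$, such that
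\be\label{gsmall}
\ep^{3/2}j^{-C}/C'\le g_j^2\le C'\ep^{3/2}j^{-4}.
\ee
Note also that $a_j^2|\la_j|\asymp\eta^2\ep$.

For all values of the parameters, $V_0$ has the properties required in Theorem \ref{thC}. The pointwise bound follows from (\ref{gsmall}), and $V_0$ is real if $\vartheta=0$. By (\ref{neu}), $\w{H_0u,u}$ is the sum of $\sum\la_j\|u\|^2_{L^2(B_j)}$ and of nonnegative terms, so $\vartheta(H_0)\le\vartheta$. Finally, $q_g\ge-C$, and for fixed $\eta$, $\ep$ one has $\Re\la_j\asymp a_j^{-2}\asymp r_j^{-2\mu}$. Hence $\Re\w{H_0u,u}\ge c\|u\|_\vH^2$ and $V_0\in\vV$.

\subsection{Scattering by the wells}
Let $H_m$ be obtained from $-\Delta+U_m+W$ by inserting the wells (\ref{V0}) with $\sigma_j\le2^m$. We first treat a single well, in the variable $y=(x-x_j)/a_j$. Let $A_j$ be $-\Delta+U_m$ with only the $j$-th well inserted. Fix $\chi\in C_0^\infty(2B)$ equal to $1$ near $\overline B$, and put
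\[
\vE=H^1(2B),\qquad\mathfrak a=a_j^2(A_j-z),\qquad T_j=[\Delta_y,\chi]\big(1-\chi-\mathfrak a^{-1}[\Delta_y,\chi]\big):\vE\to\vE^* .
\]

\begin{lemma}\label{single}
For $z\in\vD_m$ one has
\[
T_j=T_j^0+\frac{g_j^2}{d_j}\,t_j\otimes t_j,\qquad d_j=a_j^2(\la_j-z)\|\phi_{g_j}\|^2+O(g_j^2),\qquad(t_j,1)=c_n+o(1).
\]
The functions $T_j^0$, $t_j\in\vE^*$ and $d_j$ are holomorphic in $z$, and $T_j^0$, $t_j$ are uniformly bounded.
\end{lemma}

\begin{proof}
Write $g=g_j$, and denote the bilinear form of $\mathfrak a$ by the same letter. Its potential is $q_g+a_j^2(\la_j-z)=q_g+O(\eta^2)$ in $B$. Outside $B$ it is $e=a_j^2(U_m-z)$, and $\Re e\ge|e|/2$. By (\ref{gap}), $\Re\mathfrak a$ is coercive on $X=\{u\in H^1;\int_Bu\phi_g=0\}$ for the norm given by
\[
\|u\|_X^2=\int|\nabla u|^2+\int_B(1+|q_g|)|u|^2+\int_{B^c}|e||u|^2 .
\]
This norm controls that of $\vE$. Let $R_X$ be the solution operator on $X$.

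Put $\Phi_0=\phi_0+g\chi$. For $u\in X$, the ball $B$ contributes nothing to $\mathfrak a(\Phi_0,u)$, since $\Phi_0=\phi_g$ there. Hence $\mathfrak a(\Phi_0,u)=O(g)\|u\|_X$. So there is $u_1\in X$ with $\|u_1\|_X\le C$ such that $\Phi=\Phi_0+gu_1$ is $\mathfrak a$-orthogonal to $X$. Then
\[
\mathfrak a^{-1}=R_X+\frac{\Phi\otimes\Phi}{d_j},\qquad d_j=\mathfrak a(\Phi_0,\Phi_0)+g\,\mathfrak a(\Phi_0,u_1).
\]
The commutator $[\Delta,\chi]$ is antisymmetric. This gives the formulas for $T_j$ and $d_j$, with $t_j=[\Delta,\chi](\chi+u_1)$.

Now let $\eta,g\to0$ along any sequence. A subsequence of $u_1$ converges weakly in $\dot H^1(\bR^n)\subset L^{2n/(n-2)}$. By Fatou's lemma, the limit is square integrable on $B$ with weight $|\Delta\phi_0|/\phi_0$, so its trace on $\partial B$ vanishes. Outside $B$ one has $(-\Delta+e)(\chi+u_1)=0$, and $e\to0$ locally uniformly. Thus the limit of $\chi+u_1$ is harmonic outside $B$ and equal to $1$ on $\partial B$, so it is $|y|^{2-n}$ there. Since $\int[\Delta,\chi]|y|^{2-n}\,dy=c_n$, the lemma follows.
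\end{proof}

Let $\vO_j=\{|z-\la_j|<c_2|\la_j|/j\}$, and let $\vO_j'$ be the concentric disc of twice the radius. Fix $c_2>0$ so small that the $\vO_j'$ are disjoint and avoid the circles $|z|=\ep(l+\frac12)^{-\gamma}$. For small $c_2$ we can also choose radii $\Lambda_m$ with $\frac34<\Lambda_m/(c_02^{-\gamma m})<1$ such that the circles $|z|=\Lambda_m$ avoid every $\vO_j'$.

For small $\ep$, each $\vO_j'$ lies in an annulus $\Lambda_{m+1}<|z|<\Lambda_m$ with $m=m(j)\ge m_0$. For this $m$ one has $\sigma_j\le C\ep^\rho2^m\le2^m$, so the $j$-th well is present in $H_m$.

\begin{prop}\label{multi}
For $m\ge m_0$ and $z\in\vD_m\setminus\bigcup\vO_j$, there is $u_m\in H^2$ such that
\be\label{um}
(H_m-z)u_m=\omega_mf,\qquad\omega_m=1-(f,u_m)=\omega_*+O(\eta).
\ee
The function $\omega_m$ is holomorphic in $z$ and continuous in the finitely many parameters on which it depends. Moreover:

{\rm(a).} One has $|u_m|+|\nabla u_m|\le Ce^{-c2^m}$ on a shell of $\sigma$-width $\kappa/8$, which lies in $\{2^{m-2}\le\sigma\le2^{m-1}\}$ and meets no well. If $m>m_0$, then $|\omega_m-\omega_{m-1}|\le Ce^{-c2^m}$.

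{\rm(b).} For $m=m(j)$, the function $\omega_m$ extends meromorphically to $\vO_j$ with exactly one pole $\hat\la_j$. This pole is simple, $|\hat\la_j/\la_j-1|\le\ep^{1/4}j^{-3}$, and the residue is
\be\label{residue}
\varrho_j=c_n^2a_j^{n-4}g_j^2\,\psi(r_j,\la_j)^2\,Y(\hat x_j)^2(1+o(1)).
\ee
\end{prop}

\begin{proof}
Indices run over the wells of $H_m$. Let $\Gamma_{ji}:\vE^*\to\vE$ have the kernel
\[
a_i^{n-2}\,(P^{-1}-\delta_{ij}G)(x_j+a_jy,\,x_i+a_iy').
\]
Put $\Psi_j=|\psi(r_j,z)|$, and give families $v=(v_j)$ in $\vE$ the norm $\max_j\|v_j\|/\Psi_j$. Families in $\vE^*$ are normed in the same way.

\emph{Step 1: $\|\Gamma\|\le C\eta$.} For a small fixed $c_1$, the ball of centre $x_j$ and radius $c_1L_j$ lies in $\{|\sigma-\sigma_j|\le\kappa/16\}$. On these balls the kernels solve $(-\Delta+U-z)u=0$ in each variable. By interior estimates it is enough to bound them pointwise there.

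By Lemma \ref{green} (a), the term $GT_0G$ contributes at most $C\sum_ia_i^{n-2}\Psi_i^2\le C\eta$. By Lemma \ref{green} (b) and the symmetry of $G$, the terms $i>j$ contribute at most
\[
C\eta\sum_{i>j}\frac{\Psi_i^2L_i^{n-2}}{\Psi_j^2L_j^{n-2}}\le C\eta\sum_{i>j}e^{-c(i-j)}\le C\eta .
\]
For $i<j$ one has $d\asymp\min\{i,j-i\}$ and $|\hat x_i\wedge\hat x_j|\ge\frac34|\sin\pi\sqrt2(i-j)|$. Moving inside the balls changes the directions by $O(1/\sigma_i)$, which affects only the constant. The indices with $\min\{i,j-i\}\in[N,2N[$ form at most two blocks of at most $N$ consecutive integers. In each block the points $\sqrt2\,i$ are $c/N$-separated modulo $1$. So these indices contribute at most
\[
\frac{C\eta}N\sum_{0\le k\le N}\Big(1+\frac k{\sqrt N}\Big)^{-1/2}\le C\eta N^{-1/4}.
\]
Summation over dyadic $N$ proves the claim.

\emph{Step 2: construction of $u_m$.} Outside $\vO_j$ one has $a_j^2|\la_j-z|\ge c\eta^2\ep/j$. By (\ref{gsmall}) and Lemma \ref{single}, $T=\operatorname{diag}(T_j)$ is bounded. The restrictions of $u_*$ to the balls $x_j+2a_jB$ form a bounded family. Hence the equation
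\[
v=u_*+\Gamma Tv
\]
has a bounded solution. Put $f_j=a_j^{-2}T_jv_j$, regarded as a function of $x$, and $u^\circ=P^{-1}(f+\sum f_j)$.

The function $u^\circ-Gf_j$ extends $v_j$ to $\bR^n$, and we denote it also by $v_j$. It is annihilated by $-\Delta+U_m-z$ on $x_j+2a_jB$. With $\chi_j(x)=\chi(y)$, put
\[
\tilde u_j=(1-\chi_j)v_j-(A_j-z)^{-1}[\Delta,\chi_j]v_j .
\]
Then $(A_j-z)\tilde u_j=(-\Delta+U_m-z)v_j$ and $[\Delta,\chi_j]\tilde u_j=f_j$. Applying $-\Delta+U_m-z$ to both sides, one checks that $(1-\chi_j)\tilde u_j=v_j+Gf_j=u^\circ$. Consequently $u_m=u^\circ+\sum\chi_j\tilde u_j$ equals $\tilde u_j$ near the $j$-th well and $u^\circ$ away from the wells. It solves $(H_m+f\otimes f-z)u_m=f$. By the symmetry of $P$,
\be\label{pair}
\omega_*-\omega_m=\sum_ja_j^{n-2}(u_*,T_jv_j)=O(\eta).
\ee
This proves (\ref{um}). Holomorphy and continuity follow from the construction.

\emph{Step 3: proof of {\rm(a)}.} Centre the shell midway between two consecutive $\sigma_j$. Near it, Lemma \ref{green} gives $|u^\circ|\le C\sigma|\psi|$. This and interior estimates yield the first bound, which also holds for $u_{m-1}$ on the same shell. The operators $H_m$ and $H_{m-1}$ coincide inside the middle sphere of the shell. By (\ref{um}) and Green's formula, $\omega_m-\omega_{m-1}$ is the integral of $u_m\partial_ru_{m-1}-u_{m-1}\partial_ru_m$ over that sphere.

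\emph{Step 4: proof of {\rm(b)}.} In $\vO_j'$, let $T'$ be obtained from $T$ by replacing $T_j$ with $T_j^0$. It is bounded and holomorphic. The operator $\Gamma$ is symmetric for the pairing in (\ref{pair}). Put
\[
v'=(1-\Gamma T')^{-1}u_*,\qquad v''=(1-\Gamma\,{}^tT')^{-1}u_*,\qquad e_j=\big(t_j,[(1-\Gamma T')^{-1}\Gamma t_j]_j\big)=O(1).
\]
The formula for a perturbation of rank one shows that, up to a holomorphic function,
\[
\omega_m=-\frac{a_j^{n-2}g_j^2\,(t_j,v_j')(t_j,v_j'')}{d_j-g_j^2e_j}.
\]
The denominator is $a_j^2(\la_j-z)\|\phi_{g_j}\|^2+O(g_j^2)$. By Rouch\'e's theorem and (\ref{gsmall}), it has exactly one zero $\hat\la_j$, and $|\hat\la_j/\la_j-1|\le C'\ep^{1/2}j^{-4}$. By Cauchy's estimate, its derivative there is $-a_j^2(1+o(1))$.

By Step 1 and (\ref{far}), both $v_j'$ and $v_j''$ are equal to $\psi(r_j,z)(Y(\hat x_j)+o(1))$ in $\vE$. Finally $\psi(r_j,\hat\la_j)=\psi(r_j,\la_j)(1+o(1))$, because $|z\partial_zS|\le C\sigma$. This proves (\ref{residue}).
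\end{proof}

\subsection{Proof of Theorem \ref{thC}}
Define $\tilde\omega=\omega_m$ on $\Lambda_{m+1}<|z|<\Lambda_m$ for $m\ge m_0$, and $\tilde\omega=\omega_{m_0-1}:=0$ on $|z|>\Lambda_{m_0}$. Form the product $D$ of Lemma \ref{prod} with the poles $\hat\la_j$. Put
\[
I(z)=\sum_{m\ge m_0}\frac1{2\pi i}\oint_{|s|=\Lambda_m}\frac{D(s)(\omega_m-\omega_{m-1})(s)}{s-z}\,ds,
\]
and let $I_0$ be the same sum with $D(s)/(s-z)$ replaced by $1/s$.

On the $m$-th circle one has
\[
|D(s)-1|\le C\ep2^{\gamma m}e^{C\ep^\rho2^m},\qquad|s-\hat\la_j|\ge c2^{-m}|s|.
\]
For small $\ep$, Proposition \ref{multi} (a) thus shows that the series converge uniformly in the parameters, and that $|I(\hat\la_j)-I_0|\le C'\ep$. By Lemma \ref{prod},
\be\label{target}
\varrho_j^*:=\frac{\ep^{3/2}+\hat\la_j(I(\hat\la_j)-I_0)}{\hat\la_jD'(\hat\la_j)}=\frac{\ep^{3/2}}{p_j}(1+o(1)).
\ee
By (\ref{far}) and (\ref{um}), the first term of $I_0$ is $\xi+O(\xi_0^2+2^{-\gamma m_0})+O(\eta)$. The sum of the others is $O(e^{-c2^{m_0}})$. Our order of choices therefore allows us to ensure that
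\be\label{I0}
|\xi-I_0|\le\xi_0 .
\ee

\emph{Choice of the parameters.} We claim that they can be chosen so that $I_0=0$ and $\varrho_j=\varrho_j^*$ for all $j$. Let $\beta_j\in\,]-\pi,\pi]$ be the argument of $p_j\psi(r_j,\la_j)^2$, which does not depend on the parameters. By (\ref{gj}), (\ref{residue}) and (\ref{target}), the quotient $\varrho_j/\varrho_j^*$ has a continuous logarithm
\[
\zeta_j=2h_j+8\log(1+ibs_j)+i\beta_j+o(1).
\]
We make the last term smaller than $1$ in modulus. One has $0\le8\log|1+ibs_j|\le4\log2<3$ and $8\arctan\frac34>\pi+1$. Hence
\be\label{signs}
\pm\Re\zeta_j>0\ \text{ if }h_j=\pm2,\qquad\pm\Im\zeta_j>0\ \text{ if }s_j=\pm\tfrac12 .
\ee
Consider the map
\[
\xi\mapsto\xi-I_0,\qquad h_j\mapsto[h_j-\Re\zeta_j],\qquad s_j\mapsto[s_j-\Im\zeta_j],
\]
where the brackets denote the nearest point of the relevant interval. The parameter set is convex and compact in the product topology, and by (\ref{I0}) the map sends it into itself. The map is continuous. Indeed, $\varrho_j$ and $\varrho_j\hat\la_j$ are contour integrals of $\omega_{m(j)}$ and $z\omega_{m(j)}$ around $\vO_j$, and all products and series converge uniformly.

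The Schauder--Tychonoff theorem provides a fixed point. By (\ref{signs}), none of its coordinates $h_j$, $s_j$ is an endpoint. Hence $I_0=0$ and $\zeta_j=0$ for all $j$, which proves the claim.

\emph{Flatness of $\tilde\omega$.} For these parameters, consider
\[
\tilde\omega(z)-\frac{I(z)+\ep^{3/2}/z}{D(z)} .
\]
Its jumps across the circles $|z|=\Lambda_m$ cancel by the definition of $I$. Its poles cancel because $\varrho_j=\varrho_j^*$ and $I_0=0$. So it is holomorphic on $\bC\setminus\{0\}$, and it tends to $0$ at infinity.

For large $m$, choose a radius $\Lambda_m'=\ep(j+\frac12)^{-\gamma}$ in $[0.7\Lambda_m,\,0.9\Lambda_m]$. Note that $\Lambda_{m+1}\le\frac23\Lambda_m$. On the circle of radius $\Lambda'_m$ the functions $\tilde\omega$ and $I$ are bounded uniformly in $m$, while $|D|\ge ce^{\kappa j}$. By the maximum principle and Liouville's theorem, the function above vanishes identically. Now $\ep$ is fixed and $j\asymp2^m$, so
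\[
|\omega_m(z_m)|\le Ce^{-c2^m},\qquad z_m=-\Lambda_m' .
\]

\emph{Conclusion.} Multiply $u_m(z_m)$ by a radial cut-off which passes from $1$ to $0$ in the shell of Proposition \ref{multi} (a), and call the result $\varphi_m$. Since $H=H_m$ on its support,
\[
\|(H-z_m)\varphi_m\|\le Ce^{-c2^m},\qquad(f,\varphi_m)\to1,\qquad|z_m|\asymp2^{-\gamma m}.
\]
Thus condition (ii) of Proposition \ref{equiv} fails, and $m(H)=\infty$. \qed

\end{document}
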